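\documentclass[prb,aps,preprint,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\mathop{\rm sech}\nolimits}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\TMR}{{\rm TMR}}
\begin{document}
\title{Sign reversal of the phonon contribution to the magnetoresistance
in magnon and phonon assisted tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnon and phonon assisted tunneling between ferromagnets is studied for
arbitrary spin dynamics and to all orders in a spin-independent phonon
coupling. The usual additive theory predicts that phonons raise the tunnel
magnetoresistance. It omits joint magnon-phonon processes, which are of the
same order as the predicted effect. When these are kept, we prove that
phonons lower the magnetoresistance for $|eV|<x_0k_BT$, whatever the two
spectra are. The constant $x_0\approx1.865$ is optimal. For spectra bounded
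by $\Omega\ge3k_BT$, the sign is reversed for all $|eV|\ge(\Omega+3k_BT)/2$.
We also show that the parallel and antiparallel currents determine a
continuous magnon spectrum uniquely, with no assumption about its branches.
\end{abstract}
\pacs{73.40.Gk, 72.10.Di, 75.30.Ds}
\maketitle

The tunnel magnetoresistance (TMR) of ferromagnet/insulator/ferromagnet
junctions\cite{jull,miya,mood} provides the readout signal of magnetic
memories and sensors. Its decrease with bias $V$ and temperature $T$ is
therefore of practical as well as basic interest. Zhang {\em et al.}
attributed the decrease to spin-flip tunneling assisted by interface
magnons.\cite{zhang} Bratkovsky added a phonon-assisted current. He concluded
that magnons lower the TMR while phonons raise it, and that these signs
persist at zero bias and finite temperature.\cite{brat}

L\"u, Wu and Han merged the two theories to describe junctions with
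Co$_{75}$Fe$_{25}$ electrodes.\cite{lu} For both parallel (P) and antiparallel
(AP) alignments they wrote the current as a sum of elastic, one-phonon and
one-magnon terms. Their fit used Debye phonons and two magnon branches, with
spins 1/2 and 3/2 and upper edges 27 and 121\ meV. They noted that
multi-magnon processes are missing from this description, and that free spin
waves fail near a magnetic transition. Later, Manchon {\em et al.} treated the
interfacial magnon and phonon vertices one at a time.\cite{manchon} Sheng
{\em et al.} summed all phonon orders for tunneling through impurities with
classical spins,\cite{sheng} and Mahfouzi and Nikoli\'c developed a
nonequilibrium many-body theory of the electron-magnon coupling.\cite{mahf}
Wei {\em et al.} ascribed the low-bias peaks of the inelastic spectrum to
magnetic impurities.\cite{wei} To our knowledge, the sign of the phonon
contribution has not been determined when one electron may exchange energy
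with both the magnons and the phonons.

In this letter we determine that sign. The joint process cannot be dropped as
a higher-order correction. Spin-independent phonons alone multiply the P and AP
currents by the same factor, so they first affect the TMR through the
{\em product} of the two coupling strengths. This is exactly the order of the
joint process. We start from the convolution formula of the $P(E)$
theory,\cite{ingold} which has been applied to the electromagnetic environment
of magnetic junctions,\cite{trif} and from the spectral representation of
spin-assisted tunneling.\cite{rossier} Those ingredients are known. The new
results are the sharp inequalities and the inversion derived from them.

We take the transfer Hamiltonian
\begin{equation}
H_T=\sum_{j\sigma\sigma'}U_j\,t_j^{\sigma'\sigma}\,
\psi^\dagger_{R\sigma'}(j)\psi_{L\sigma}(j)+{\rm H.c.}
\label{HT}
\end{equation}
Here $t_j$ is a function of the local spins near the interface site $j$. The
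standard choice is
$t_j=T^d+T^J\boldsymbol{\sigma}\cdot({\bf S}^L_j+{\bf S}^R_j)$. The spin
Hamiltonian of each electrode is arbitrary, so magnon interactions and alloy
disorder are allowed. As in Refs.\ \onlinecite{zhang,brat,lu}, we work to second
order in $H_T$, with energy-independent amplitudes and constant majority and
minority densities of states $\rho_M>\rho_m>0$. The sites add incoherently,
and electrons, spins and phonons are separately in equilibrium at the same $T$.
The junction is mirror symmetric.

The operator $U_j$ acts on the phonons. We assume that it is common to all
spin channels, that its correlations are the same at all sites, and that
$\langle U^\dagger(t)U\rangle=\langle U(t)U^\dagger\rangle$ is finite. There are
two usual sources of such a factor. A vibration of the barrier modulates the
exponential attenuation shared by $T^d$ and $T^J$, which gives a Hermitian
$U$. A polar mode couples to the number $Q$ of transferred electrons through
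$\omega(d^\dagger+\lambda Q)(d+\lambda Q)$. The polaron
transformation\cite{lang} then multiplies the whole amplitude by
$U=e^{\lambda(d^\dagger-d)}$.

For an operator $O$, let
$\mu_O(d\epsilon)=\sum_{nm}\pi_n|\langle m|O|n\rangle|^2
\delta(\epsilon-E_m+E_n)\,d\epsilon$, where $\pi_n$ are the Gibbs weights of the
exact eigenstates. Put $\cP=\mu_U$ and
$\cS^\gamma=\sum_{j\sigma\sigma'}\rho^L_\sigma\rho^R_{\sigma'}
\mu_{t_j^{\sigma'\sigma}}$, with $\gamma={\rm P},{\rm AP}$. In the golden rule
the energies given to the spins and to the phonons add. The integral over the
Fermi factors gives $F(E)=E/(1-e^{-\beta E})$ with $\beta=1/k_BT$, and the
backward rate is $e^{-\beta eV}$ times the forward rate. Hence
\begin{equation}
I^\gamma=\frac{2\pi e}{\hbar}\,(1-e^{-\beta eV})\,
(\cP*\cS^\gamma*F)(eV),
\label{I}
\end{equation}
where $*$ denotes convolution. All orders in the phonon coupling are contained
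in Eq.\ (\ref{I}).

It is convenient to measure energies in units of $2k_BT$. We set
$r=eV/2k_BT$, $p(da)=e^{-a}\cP(da)$ and $s^\gamma(db)=e^{-b}\cS^\gamma(db)$.
These measures are even. This follows from
$\mu_{O^\dagger}(d\epsilon)=e^{\beta\epsilon}\mu_O(-d\epsilon)$, the assumption
on $U$ and the mirror symmetry. The conductance $G^\gamma=I^\gamma/V$ becomes
\begin{equation}
G^\gamma=\frac{2\pi e^2}{\hbar}\,\frac{(p*s^\gamma*f)(r)}{f(r)},
\qquad f(r)=\frac{r}{\sinh r}.
\label{G}
\end{equation}
We define $\TMR=G^{\rm P}/G^{\rm AP}-1$ and take $V\ge0$. A subscript 0 refers
to the same junction at the same temperature, with $U$ replaced by a constant.

In the model of Refs.\ \onlinecite{zhang,lu} the spin-conserving amplitude is a
constant $T^0$. Adding the spin-flip terms of the two electrodes, with
$\langle S^\pm\rangle=0$, gives
\begin{equation}
\cS^\gamma\propto A^\gamma\delta+B^\gamma\cS,\qquad
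\cS=|T^J/T^0|^2\;\overline{\mu_{S^-}+\mu_{S^+}} .
\label{two}
\end{equation}
The bar is a site average, $\delta$ is the unit mass at zero energy,
$A^{\rm P}=B^{\rm AP}=\rho_M^2+\rho_m^2$ and
$A^{\rm AP}=B^{\rm P}=2\rho_M\rho_m$. With $q=A^{\rm AP}/A^{\rm P}<1$ and
$s(db)=e^{-b}\cS(db)$,
\begin{equation}
\TMR=\frac{(1-q)(1-Y)}{q+Y},\qquad
Y=\frac{p*s*f}{p*f},\qquad Y_0=\frac{s*f}{f}.
\label{Y}
\end{equation}
The TMR is a strictly decreasing function of the spin-flip ratio $Y$. To
compare with earlier work, separate the elastic line by writing
$p=\delta+p_1$. Then
\begin{equation}
Y-Y_0=\frac{Z-XY_0}{1+X},\qquad
X=\frac{p_1*f}{f},\qquad Z=\frac{p_1*s*f}{f}.
\label{add}
\end{equation}
The additive theory\cite{brat,lu} sets the joint term $Z$ to zero. It therefore
gives $\TMR>\TMR_0$ at every bias.

Our main results are the following. Let $T>0$, let Eq.\ (\ref{two}) hold, and
suppose that neither $\cP$ nor $\cS$ is concentrated at zero energy.

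(i) For all such spectra and all coupling strengths,
\begin{equation}
\TMR(V)<\TMR_0(V)\qquad\mbox{for}\quad eV<x_0k_BT,
\label{low}
\end{equation}
where $x_0\approx1.865$ is the only positive zero of
\begin{equation}
\Phi(x)=x^2(3+2\cosh x)-4x\sinh x-\sinh^2x .
\label{Phi}
\end{equation}
No larger constant is possible. The inequality also holds for any spin vertex,
including multi-magnon vertices, for which
$\cS^{\rm AP}=\kappa\,\cS^{\rm P}$ with $\kappa$ nondecreasing in $|\epsilon|$
and not almost everywhere constant.

(ii) If $\cP$ and $\cS$ vanish for $|\epsilon|>\Omega$, where
$\Omega\ge3k_BT$, then
\begin{equation}
\TMR(V)>\TMR_0(V)\qquad\mbox{for}\quad eV\ge(\Omega+3k_BT)/2 .
\label{high}
\end{equation}
The coefficient $1/2$ of $\Omega$ cannot be reduced.

(iii) If the spectra only have finite second moments, then
\begin{equation}
Y-Y_0=-Y_\infty\frac{\epsilon_p\epsilon_m}{(eV)^2}+o(V^{-2})
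\qquad(V\to\infty).
\label{asym}
\end{equation}
Here $Y_\infty$ is the total weight of $\cS$, and $\epsilon_p,\epsilon_m>0$ are
the mean energies of the normalized $\cP$ and $\cS$. Thus the sign reverses in
this case too.

(iv) For any spin vertex whatever, without Eq.\ (\ref{two}),
$\inf\TMR_0\le\TMR(V)\le\sup\TMR_0$, the bounds being taken over all biases.
Phonons can never increase the peak value of the TMR.

Statement (iv) is immediate from Eq.\ (\ref{G}). The ratio
$G^{\rm P}/G^{\rm AP}$ at $r$ is the average of $G_0^{\rm P}/G_0^{\rm AP}$ at
$r-a$ with the positive weight $p(da)\,(s^{\rm AP}*f)(r-a)$.

In order to prove (i) and (ii) we express the phonon effect as a covariance.
Fold the even measures onto $a,b\ge0$ and define
\begin{align}
K(r,a)&=\tfrac12\textstyle\sum_\pm f(r\pm a),\qquad
W(r,a,b)=\tfrac14\textstyle\sum_{\pm\pm}f(r\pm a\pm b),\nonumber\\
D(r,a,b)&=f(r)W(r,a,b)-K(r,a)K(r,b).
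\end{align}
Equation (\ref{Y}) then gives
\begin{equation}
Y-Y_0=\frac{1}{f(r)\,(p*f)(r)}\iint p(da)\,s(db)\,D(r,a,b).
\label{YD}
\end{equation}
Put $v=\sinh^2a$, $w=\sinh^2b$ and
\[
h_v(y)=\frac1{\cosh^2y+v},\qquad H_v(y)=1-vh_v(y).
\]
We use the two elementary identities
\begin{gather*}
f(r+a+b)=\tfrac12\int_{-\infty}^{\infty}\sech(\eta+r+a)\sech(\eta-b)\,d\eta,\\
\tfrac12\textstyle\sum_\pm\sech(y\pm a)=\cosh a\,\sech y\;H_v(y).
\end{gather*}
Let $\xi=\eta+r$, and let $\langle\cdots\rangle$ now denote the average over
$\eta$ with the probability density $\sech\xi\,\sech\eta/[2f(r)]$. Averaging the
first identity over the signs of $a$ and $b$ yields
\begin{align}
W&=f(r)\cosh a\cosh b\;\langle H_v(\xi)H_w(\eta)\rangle,\label{W}\\
D&=f(r)^2\cosh a\cosh b\;vw\,C(v,w),\label{DC}
\end{align}
where
$C(v,w)=\langle h_v(\xi)h_w(\eta)\rangle-
\langle h_v(\xi)\rangle\langle h_w(\eta)\rangle$. This covariance is continuous
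for $v,w\ge0$. It is symmetric in $v$ and $w$, because the density is invariant
under $(\xi,\eta)\to(-\eta,-\xi)$.

The variables $\xi$ and $\eta$ are the electron energy measured from the two
Fermi levels. At zero bias they coincide, and the covariance is positive. At
large bias an electron near one Fermi level is far from the other, which
favors a negative covariance. It remains to locate the change for all $v$ and
$w$ at once.

To this end consider, at fixed $r$,
\begin{equation}
\Psi_v(w)=\frac{\langle h_v(\xi)H_w(\eta)\rangle}{\langle H_w(\eta)\rangle}
=\Psi_v(0)-\frac{w\,C(v,w)}{\langle H_w(\eta)\rangle}.
\label{Psi}
\end{equation}
We claim that, for $v\ge0$ and $0\le w_1<w_2<w_3$,
\begin{equation}
\Psi_v(w_2)>\min\{\Psi_v(w_1),\Psi_v(w_3)\}.
\label{three}
\end{equation}
The proof is a direct form of the variation-diminishing argument for the
Cauchy kernel.\cite{karlin} Let $z=\cosh^2\eta$, $u=\sinh^2r$ and
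$c_\pm=\cosh(|\eta|\pm r)$. At given $z$, $\cosh\xi$ takes the values $c_\pm$
with weights proportional to $1/c_\pm$. Since $c_+c_-=z+u$ and
$c_+^2+c_-^2=2(1+2u)z-2u$, the conditional mean of $h_v(\xi)$ is
\begin{equation}
m(z)=\frac{c_+^2+c_-^2-c_+c_-+v}{(c_+^2+v)(c_-^2+v)}
=\frac{(1+4u)z-3u+v}{(z+u)^2+2v[(1+2u)z-u]+v^2}.
\end{equation}
The number $\bar m=\Psi_v(w_2)>0$ is an average of the nonconstant function $m$
with a positive density on $z>1$, so $m>\bar m$ somewhere. Moreover $m-\bar m$
has the sign of a concave quadratic in $z$. Let $z_2>1$ be its larger root, and
let $z_1$ be the greater of 1 and its smaller root. Then
$N(z)=(z-z_1)(z_2-z)$ has the same sign as $m-\bar m$ for $z>1$. Since
$H_w(\eta)=z/(z+w)$, partial fractions give
\[
\frac{zN(z)}{\prod_i(z+w_i)}=\sum_{i=1}^3n_iH_{w_i}(\eta),\qquad
n_i=\frac{N(-w_i)}{\prod_{j\ne i}(w_j-w_i)}.
\]
Here $N(-w_i)<0$, so $n_1<0$ and $n_3<0$. Multiplying by $m-\bar m$ and
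averaging, we find
\[
0<\sum_{i=1,3}n_i\langle H_{w_i}(\eta)\rangle\,[\Psi_v(w_i)-\bar m].
\]
At least one of the two brackets is negative, which is Eq.\ (\ref{three}).

Two consequences follow from Eqs.\ (\ref{Psi}) and (\ref{three}).

(A) If $C(v,0)>0$, then $\Psi_v$ is strictly decreasing and $C(v,w)>0$ for all
$w$. Indeed, given $0<w<w'$, continuity provides $w_1\in(0,w)$ with
$\Psi_v(w_1)<\Psi_v(0)$. The triple $(0,w_1,w)$ gives
$\Psi_v(w)<\Psi_v(w_1)$. The triple $(w_1,w,w')$ then gives
$\Psi_v(w')<\Psi_v(w)$.

(B) If $C(v,w')<0$, then $C(v,w)<0$ for $0<w<w'$. Indeed
$\Psi_v(w')>\Psi_v(0)$, and the triple $(0,w,w')$ gives
$\Psi_v(w)>\Psi_v(0)$.

We can now prove (i). For small $a$ and $b$ the leading term of $D$ is
$a^2b^2[ff''''-(f'')^2]/4$. With $c=\coth r$ one has
\begin{align*}
f''\sinh r&=r(2c^2-1)-2c,\\
f''''\sinh r&=r(24c^4-28c^2+5)-4c(6c^2-5).
\end{align*}
Therefore $ff''''-(f'')^2=\Phi(2r)/\sinh^6r$, and Eq.\ (\ref{DC}) gives
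\begin{equation}
C(0,0)=\frac{\Phi(2r)}{4r^2\sinh^4r},\qquad
\Phi(x)=\sum_{n\ge3}\frac{8n^2-12n-2^{2n-1}}{(2n)!}\,x^{2n}.
\end{equation}
The first term of the series is $x^6/180$. All later coefficients are negative,
since $2^{2n-1}\ge8n^2$ for $n\ge4$. Thus $\Phi(x)/x^6$ decreases strictly from
$1/180$ to $-\infty$. Its only zero $x_0$ lies between 1.86 and 1.87.

For $0\le2r<x_0$ we have $C(0,0)>0$. By (A), $C(0,w)>0$ for all $w$, and by
symmetry $C(v,0)>0$ for all $v$. A second use of (A) shows that every $\Psi_v$
is strictly decreasing. By Eq.\ (\ref{W}), the bounded function
\begin{equation}
\Lambda(b)=\int p(da)\,\frac{W(r,a,b)}{K(r,b)}
=\int p(da)\cosh a\,[1-v\Psi_v(w)]
\end{equation}
is then strictly increasing. Up to a factor independent of $\gamma$, the ratio
$G^\gamma/G^\gamma_0$ is the mean of $\Lambda$ with weight
$s^\gamma(db)K(r,b)$. The AP weight is $\kappa$ times the P weight. For
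independent $b$ and $b'$ drawn from the P weight, the product
$[\Lambda(b)-\Lambda(b')][\kappa(b)-\kappa(b')]$ has a positive mean, so
$\Lambda$ and $\kappa$ have a positive covariance. Hence
$G^{\rm AP}/G^{\rm AP}_0>G^{\rm P}/G^{\rm P}_0$, which is Eq.\ (\ref{low}). The
model (\ref{two}) is included, since there $\kappa=1/q$ for $b>0$ and
$\kappa(0)<1/q$.

If instead $2r>x_0$, then $C(0,0)<0$, so $D<0$ for small positive $a$ and $b$.
A single soft magnon line and a single soft one-phonon line then give
$\TMR>\TMR_0$. This shows that $x_0$ is optimal.

We turn to (ii). By Eq.\ (\ref{YD}), property (B) and the symmetry of $C$, it
suffices to show that $D(r,a,a)<0$ at $a=\Omega/2k_BT$. Expanding the
definition of $D$ gives
\begin{equation}
4D(r,a,a)=2\Theta(r)-\Theta(r-a)-\Theta(r+a),
\label{Theta}
\end{equation}
where $\Theta(y)=f(y)^2-f(y-a)f(y+a)$. Write $\Theta=f^2(1-e^{-L})$, with
\[
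L(y)=\int_0^a dt\int_{y-t}^{y+t}k(y')\,dy',\qquad
k(y)=-(\ln f)''=\frac1{y^2}-\frac1{\sinh^2y}.
\]
The function $k$ is even and positive. It decreases for $y>0$ by
Lazarevi\'c's inequality $\sinh^3y>y^3\cosh y$.\cite{mitr} Thus
$k(y+t)\le k(y-t)$ for $y,t\ge0$, and $L$ is nonincreasing in $|y|$. It follows
that $\Theta$ is even, positive and strictly decreasing in $|y|$. Since $\ln f$
is concave and $f(0)=1$, we also have $f(y+t)\le f(y)f(t)$, and so
\[
\Theta(y+t)\le f(t)^2\,\Theta(y)\qquad(y,t\ge0).
\]
Take $y=|r-a|$ and $t=r-y=\min(a,2r-a)$. The hypotheses of (ii) say that
$t\ge3/2$. Then $f(t)^2\le9/[2(\cosh3-1)]<1/2$, because $\cosh3>10$. Therefore
$2\Theta(r)<\Theta(r-a)$, and Eq.\ (\ref{high}) follows.

Conversely, for $r\le a/2$ we have $\Theta(r-a)\le\Theta(r)$ and
$\Theta(r+a)<\Theta(r)$, so $D(r,a,a)>0$. With both lines placed at $\Omega$,
phonons thus lower the TMR up to $eV=\Omega/2$. The coefficient $1/2$ is
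therefore optimal.

For (iii), normalize $\cP$ and $\cS$ to unit weight and put $E=eV$. Their means
are positive by detailed balance. We have $F(y)=y+F(-y)$ and
$0\le F(y)\le y_++k_BTe^{-\beta|y|/2}$, where $y_+=\max(y,0)$. Hence any
probability measure $\mu$ with mean $\bar\epsilon$ and finite second moment
satisfies $(\mu*F)(E)=E-\bar\epsilon+o(1/E)$. Equation (\ref{asym}) follows from
\[
E(E-\epsilon_p-\epsilon_m)-(E-\epsilon_p)(E-\epsilon_m)=-\epsilon_p\epsilon_m .
\]
At $T=0$ only emission occurs and $F(E)=E_+$. The inequality
$E(E-\epsilon-\epsilon')_+\le(E-\epsilon)_+(E-\epsilon')_+$ then gives
$\TMR\ge\TMR_0$ at every bias. This is the sign found by Bratkovsky,\cite{brat}
and (i) shows that it does not extend to finite temperature.

It should be checked that these results survive the longitudinal spin
fluctuations, which Eq.\ (\ref{two}) omits and which matter near a Curie point.
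Keep the full standard vertex with $g=T^J/T^d$, and split $S^z$ into its mean
and its fluctuation. This gives
\[
\cS^\gamma\propto\alpha^\gamma\delta
+g^2(A^\gamma\cS_\parallel+B^\gamma\cS_\perp),
\qquad\alpha^\gamma=A^\gamma+O(g),
\]
where the longitudinal and transverse spectra $\cS_\parallel$ and $\cS_\perp$ do
not depend on the alignment. Let $Y_\parallel$ and $Y_\perp$ be the
corresponding ratios (\ref{Y}). They are bounded by the total weights of the
spectra, because Eq.\ (\ref{W}) gives $W\le K(r,a)\cosh b$. The longitudinal
term cancels at order $g^2$, and
\begin{equation}
\ln\frac{G^{\rm AP}}{G^{\rm P}}=\ln\frac{\alpha^{\rm AP}}{\alpha^{\rm P}}
+g^2\Big(\frac1q-q\Big)Y_\perp+O(g^3).
\end{equation}
The first term does not involve the phonons. For any given electrodes, phonons,
temperature and bias, the signs in (i)--(iii) thus hold for the full vertex
once $|g|$ is small enough.

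We next apply the results to the spectra of Ref.\ \onlinecite{lu}, for which
$\Omega=121$\ meV and the Debye energy is 84.5\ meV. At 300\ K, phonons lower
the TMR below 48\ mV and raise it above 100\ mV. Neither number depends on the
fitted coupling strengths. Between the magnon cutoff $E_c$ and the lowest band
edge $E_m$, the magnon and one-phonon densities have the forms
$c_m/|1-e^{-\beta\epsilon}|$ and $c_p|\epsilon|^3/|1-e^{-\beta\epsilon}|$. At
$T=0$ and $E_c\ll E<E_m$ they give $X=c_pE^4/20$, $Y_0=c_mE/2$ and
$Z=c_pc_mE^5/120$. Thus $Z=XY_0/3$. Even where its sign is right, the additive
theory overestimates the phonon shift of $Y$ by a factor $3/2$.

At zero bias and $E_c\ll k_BT\ll E_m$ the folded measures are
$s(db)=2c_mk_BT\,db/\sinh b$ and $p_1(da)=16c_p(k_BT)^4a^3da/\sinh a$. Hence
$Z-XY_0\simeq32c_pc_m(k_BT)^5\int_0^\infty a^3J(a)\,da$, where
\[
J(a)=\int_0^\infty\Big[\frac{a\coth b-b\coth a}{\sinh^2a-\sinh^2b}
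-\frac{ab}{\sinh^2a\,\sinh^2b}\Big]db .
\]
Introduce a lower limit $b_0\to0$ and take principal values at $b=a$. The three
terms contribute $a\ln(\sinh a/b_0)$, $-\int_0^a\ln(2\sinh y)\,dy$ and
$a[\ln(2b_0)-1]$ to $J\sinh^2a$. Their sum is
\[
\int_0^a(y\coth y-1)\,dy=\frac{a^2}2-a+\frac{\zeta(2)}2
-\sum_{n\ge1}e^{-2na}\Big(\frac an+\frac1{2n^2}\Big).
\]
Now use $\sinh^{-2}a=4\sum_{l\ge1}le^{-2la}$ and Euler's sums
$\sum_{l>n\ge1}l^{-4}n^{-1}=2\zeta(5)-\zeta(2)\zeta(3)$ and
$\sum_{l>n\ge1}l^{-3}n^{-2}=3\zeta(2)\zeta(3)-\frac{11}2\zeta(5)$. The result is
\begin{equation}
Z-XY_0\simeq[12\zeta(5)+4\pi^2\zeta(3)]\,c_pc_m(k_BT)^5 .
\label{T5}
\end{equation}
In the additive theory the same numerator of Eq.\ (\ref{add}) is
\[
-XY_0\simeq-\frac{16\pi^4}{15}\,c_pc_m(k_BT)^5\,
\Big[1+\ln\frac{k_BT}{E_c}\Big].
\]
The joint process reverses its sign and also removes its dependence on the
empirical cutoff $E_c$.

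Finally we consider the identification of the magnon branches. Combinations
of P and AP spectra are commonly used to isolate the magnons.\cite{ando} By
Eqs.\ (\ref{I}) and (\ref{two}), however, $I^{\rm AP}-qI^{\rm P}$ measures
$\cP*\cS$, and so contains a phonon replica of every magnon feature. The phonons
can be eliminated exactly. From the measured conductances form
\[
\widehat G^\gamma(t)=\int_{-\infty}^{\infty}e^{irt}f(r)\,G^\gamma(r)\,dr .
\]
By Eq.\ (\ref{G}), this is proportional to
$\hat f\hat p\,(A^\gamma+B^\gamma\hat s)$, where $\hat f$, $\hat p$ and $\hat s$
are ordinary Fourier transforms and $\hat f=(\pi^2/2)\sech^2(\pi t/2)>0$. Both
$\hat p$ and $\hat s$ are analytic for $|{\rm Im}\,t|<1$, because $\cP$ and $\cS$
have finite weight. The real zeros of $\widehat G^{\rm P}$ are therefore
isolated, and away from them
\begin{equation}
\chi(t)\equiv\frac{\widehat G^{\rm AP}(t)}{\widehat G^{\rm P}(t)}
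=\frac{q+\hat s(t)}{1+q\hat s(t)},\qquad
\hat s(t)=\frac{\chi(t)-q}{1-q\chi(t)}.
\label{inv}
\end{equation}
If $\cS$ has a density, the Riemann--Lebesgue lemma gives
$q=\lim_{t\to\infty}\chi(t)$. The two conductance curves at one temperature then
determine $\rho_M/\rho_m$ and the whole magnon spectrum. They also determine
$\cP$ up to normalization. This is a uniqueness statement for exact data at all
biases; noise is amplified at large $t$ by the decay of $\hat f$.

The spins cannot be read off from the weights of the branches alone. In the
saturated state $\langle S^+S^-\rangle=2S$. At a common $T^J$, a species thus
contributes to $\cS$ in proportion to its spin {\em times} its concentration.
For an interface of composition Co$_{75}$Fe$_{25}$, the spins $S_{\rm Fe}=1/2$
and $S_{\rm Co}=3/2$ give weights in the ratio $1:9$. The ratio $1:3$ used in
Ref.\ \onlinecite{lu} is the one obtained for equal spins.

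In conclusion, we have extended the additive theory of magnon and phonon
assisted tunneling to arbitrary spin dynamics and to all phonon orders. Phonons
lower the TMR below the optimal universal bias $x_0k_BT/e$, raise it at high
bias, and never increase its peak value. For bounded spectra every change of
sign lies between the two explicit voltages in Eqs.\ (\ref{low}) and
(\ref{high}); we do not claim that there is only one. These statements require
the phonons to act equally on all spin channels, and they leave out
current-induced heating and the bias dependence of the barrier. We have not
refitted any measurements. Equation (\ref{inv}) offers a test of the two-branch
picture that assumes neither a magnon dispersion nor a phonon model.

\end{document}
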